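\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Exact activation energies, diffusion anomaly and dynamic transitions in the Bell-Lavis water model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low temperature self-diffusion coefficient of the Bell-Lavis water model, up to constant factors, over the whole chemical potential range of its low density phase. The result is rigorous and holds on the infinite lattice. For Metropolis hopping, the diffusivity obeys an Arrhenius law with activation energy $\min(3-7\zeta-\mu,\,7+4\zeta+2\mu)$. Here $\mu$ is the chemical potential and $\zeta$ the van der Waals energy, in units of the hydrogen bond. If the molecules may also rotate, the activation energy is $\min(2-18\zeta-3\mu,\,3-7\zeta-\mu,\,5+\zeta+\mu)$. These laws prove the diffusion anomaly previously seen in simulations, locate the diffusivity minimum, and show that in this phase the diffusion anomaly lies inside the density anomaly. They also give dynamic transitions at which there is neither a thermodynamic singularity nor an appreciable change of structure.
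\end{abstract}
\maketitle

\section{Introduction}

Cold water contracts when heated, and its molecules move faster when it is compressed. In atomistic simulations the regions of these two anomalies are nested \cite{ED}. The temperature dependence of the diffusivity is also unusual: it crosses over from fragile to strong (Arrhenius) behavior, and this crossover has been linked to a liquid-liquid critical point \cite{Xu}.

Lattice models allow such relations to be tested with few ingredients. One of the simplest is the Bell-Lavis (BL) model \cite{BL}, whose phase diagram and critical behavior are known from simulations \cite{Fiore,Simenas}. Szortyka, Fiore, Henriques and Barbosa \cite{SFHB} simulated its dynamics on an $18\times18$ lattice. They found a diffusion anomaly inside the region of the density anomaly. At low chemical potentials they fitted an Arrhenius law in the low density liquid (LDL), leaving its parameters uninvestigated. They concluded that dynamic transitions reflect a marked change of structure rather than criticality. For related lattice models the diffusion anomaly also rests on simulation \cite{SB}, even where the thermodynamics is exactly solvable \cite{BBO}.

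Two lines of analytical work are close to ours. Chumak and Uebing \cite{CU} described tracer diffusion in the ordered phase of a repulsive square lattice gas by random walks of vacancies, excess atoms and dimers. Their picture of transport by defects guides our lower bound, but such a theory starts from a chosen list of mechanisms. On the rigorous side, Spohn \cite{Spohn} gave a variational formula for the self-diffusion coefficient. For kinetically constrained gases, whose equilibrium states are product measures, it has been combined with path and percolation arguments \cite{BT,ES} and with test functions \cite{ES}. We follow that strategy. The main new task is to prove that no collective mechanism, of any size, is faster than those we exhibit.

Three questions are addressed. Does the LDL obey an Arrhenius law in the thermodynamic limit, and with which activation energy? Can the diffusion anomaly and its place inside the density anomaly be derived? Does a dynamic transition require a change of structure? We answer them at low temperature, both for the dynamics of Ref.~\cite{SFHB} and for the dynamics with rotations. We know of no earlier proof of a diffusion anomaly in a hydrogen-bonded lattice gas.

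Section II presents the model and its LDL phase. Section III states the Arrhenius law and its consequences, Sec.~IV proves it, and Sec.~V concludes.

\section{The Bell-Lavis model and its low density phase}

Take the triangular lattice generated by $1$ and $\omega=e^{i\pi/3}$. A site is empty or holds a molecule. Orientation $A$ has arms along $1,\omega^2,\omega^4$, and orientation $B$ has the opposite arms. Two neighboring molecules have energy $-\zeta$, and a further $-1$ if they point at each other and so form a \emph{bond}. We write $\beta=1/T$. The model is invariant under translations, reflections in lattice lines, and inversion combined with $A\leftrightarrow B$.

Label the three sublattices so that the arms of $A$ lead from $\Lambda_j$ to $\Lambda_{j+1}$. Let $g$ be the honeycomb configuration with $A$ on $\Lambda_0$, $B$ on $\Lambda_1$ and $\Lambda_2$ empty. We call $\Lambda_0\cup\Lambda_1$ the \emph{network} and the sites of $\Lambda_2$ \emph{cages}. Throughout,
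\begin{equation}
0<\zeta<\tfrac13,\qquad \mu_g\equiv-\tfrac32(1+\zeta)<\mu<\mu_c\equiv-6\zeta .
\end{equation}
This is the full range of the LDL at $T=0$. In it, $u=-\mu-6\zeta$ and $\alpha=1-3\zeta-2u/3$ are positive. Constants $C,\kappa>0$ may change from line to line. They are independent of $T$ and uniform for $\mu$ in compact subsets of $(\mu_g,\mu_c)$.

A site is \emph{wrong} if its state differs from that in $g$. An \emph{excitation} is a configuration with finitely many wrong sites. Let it have $n$ more molecules and $b$ fewer bonds than $g$, and $m$ adjacent pairs of empty sites. It then has $6n+m$ more adjacent pairs of molecules, so its grand-canonical energy relative to $g$ is
\begin{equation}
H=b+un-\zeta m=\alpha b+\tfrac{u}{3}P+\zeta J,\qquad P=2b+3n,\quad J=3b-m .
\label{H}
\end{equation}
Here $P$ is the number of unbonded arms.

An elementary triangle contains at most one bond. Call it \emph{broken} if it has at least two molecules and no bond. With $w$ broken triangles and $t_j$ triangles holding $j$ molecules,
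\begin{equation}
2b=t_0+t_1+w,\quad 2m=3t_0+t_1,\quad 6n=t_3-t_1-2t_0,\quad J=t_1+\tfrac32w .
\label{count}
\end{equation}
Hence $H=\frac\alpha2t_0+(\frac{1-\zeta}2-\frac u6)t_1+\frac12w+\frac u6t_3$, with all coefficients positive. The only triangles of zero cost are those of $g$ and its two translates, and two such triangles with a common vertex belong to the same translate. This is the Peierls condition.

The three ground states are related by symmetry, so Pirogov-Sinai theory \cite{Zah,BI} gives the following at small $T$. The boundary condition $g$ selects a Gibbs state $\nu$ with the symmetries of $g$, which is the LDL. Wrong sites lie on or inside finite external contours, and given contours $\Gamma_i$ are external with probability at most $\exp(-\kappa\beta\sum_i|\Gamma_i|)$. The pressure is analytic and has a convergent cluster expansion, also for nearby complex parameters. Summing over contours gives, for any fixed step length and small enough $T$,
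\begin{equation}
\nu(\text{a chain of wrong sites from a given site reaches distance }\ell)\le e^{-\kappa\beta(\ell+1)} .
\label{chain}
\end{equation}

\begin{lemma}\label{prob}
Let an event depend on a fixed finite set $W$, and let every excitation in the event have $H\ge E$. Then its probability is at most $Ce^{-\beta E}$.
\end{lemma}
\begin{proof}
Keep the wrong sites that are joined to $W$ by nearest-neighbor chains of wrong sites, and reset the others to $g$. By (\ref{chain}), apart from probability $Ce^{-\beta E}$, the result is one of finitely many excitations, all in the event. The kept sites are surrounded by correct ones. Comparison with $g$ through the Gibbs property shows that each result has probability at most $e^{-\beta H}$.
\end{proof}

One molecule in a cage, an \emph{interstitial}, has $H=u$ in either orientation. Every other excitation except $g$ has $P\ge4$, or $P=3$ and $b>0$ (see Sec.~\ref{hops}), and so costs more by (\ref{H}). The pressure is therefore
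\[
\Pi=1+\zeta+\tfrac23\mu+\tfrac23Te^{-\beta u}+O(e^{-\beta(u+\kappa)}).
\]
Cauchy's estimates allow this to be differentiated, giving
\begin{equation}
\varepsilon\equiv\rho-\tfrac23=\tfrac23e^{-\beta u}[1+o(1)],\qquad
\Big(\frac{\partial\rho}{\partial T}\Big)_\Pi=\tfrac23u\beta^2e^{-\beta u}[1+o(1)]>0 .
\label{rho}
\end{equation}
Thus the density anomaly occurs at every $\mu\in(\mu_g,\mu_c)$ once $T$ is small.

\section{Diffusivity and dynamic transitions}

The system starts in equilibrium. Each molecule hops to each empty neighbor, keeping its orientation, at rate $\min(1,e^{-\beta\Delta H})$. It changes orientation at rate $\gamma\min(1,e^{-\beta\Delta H})$, with $\gamma\ge0$ fixed. The case $\gamma=0$ is the algorithm of Ref.~\cite{SFHB} in continuous time. For a tagged molecule at $X_t$,
\begin{equation}
D=\lim_{t\to\infty}\langle|X_t-X_0|^2\rangle/4t .
\end{equation}
Four energies appear. They belong to transport by an interstitial, a divacancy, a vacancy and a trimer of interstitials:
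\begin{equation}
\begin{aligned}
E_i&=3+u-\zeta=3-7\zeta-\mu, &\quad E_d&=7-2u-8\zeta=7+4\zeta+2\mu,\\
E_v&=5-u-5\zeta=5+\zeta+\mu, & E_t&=2+3u=2-18\zeta-3\mu .
\end{aligned}
\end{equation}

\begin{theorem}
Fix $0<\zeta<1/3$, $\gamma\ge0$ and a compact set $K\subset(\mu_g,\mu_c)$. There are $T_0,C>0$ such that, for $\mu\in K$ and $T<T_0$,
\begin{equation}
C^{-1}e^{-E/T}\le D\le Ce^{-E/T},\qquad
E=\begin{cases}\min(E_i,E_d),&\gamma=0,\\ \min(E_t,E_i,E_v),&\gamma>0.\end{cases}
\label{main}
\end{equation}
\end{theorem}

The proof is in Sec.~IV. For $\gamma=0$ and $\zeta\ge1/13$, which covers both values simulated in Ref.~\cite{SFHB}, $E=3-7\zeta-\mu$ over the whole interval. The points $(\zeta,\mu)=(1/10,-1.40)$, $(1/10,-0.74)$ and $(1/4,-1.75)$ of that study have $E=3.70$, $3.04$ and $3.00$. Its fourth point lies below $\mu_g$.

\subsection{Diffusion anomaly}

Write $\asymp$ for equality up to constant factors. By (\ref{rho}), the theorem can be expressed through the excess density:
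\begin{equation}
D\asymp\begin{cases}
\varepsilon\,e^{-(3-\zeta)/T}+\varepsilon^{-2}e^{-(7-8\zeta)/T},&\gamma=0,\\
\varepsilon^3e^{-2/T}+\varepsilon\,e^{-(3-\zeta)/T}+\varepsilon^{-1}e^{-5(1-\zeta)/T},&\gamma>0 .
\end{cases}
\label{iso}
\end{equation}
Put $\mu_*=-(4+11\zeta)/3$ for $\gamma=0$ and $\mu_*=-1-4\zeta$ for $\gamma>0$. The energy $E$ increases with $\mu$ below $\mu_*$ and decreases above it. If $\max(\mu_g,\mu_*)<\mu_1<\mu_2<\mu_c$, then at low temperature $\rho(\mu_2)>\rho(\mu_1)$, while $D(\mu_2)/D(\mu_1)$ grows exponentially in $1/T$. This is the diffusion anomaly.

One has $\mu_*>\mu_g$ exactly when $\zeta<1/13$ for $\gamma=0$, or $\zeta<1/5$ for $\gamma>0$. In those cases $D$ has a minimum within $O(T)$ of $\mu_*$, and the interval of anomalous diffusion is strictly smaller than that of anomalous density. Otherwise both extend to gas-liquid coexistence as $T\to0$. This is consistent with Ref.~\cite{SFHB}, where the minimum was found close to coexistence.

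\subsection{Dynamic transitions}

Consider an isochore with small $\varepsilon>0$. Write $T=\theta/\ln(1/\varepsilon)$, with $\theta$ in a compact subset of $(0,\mu_c-\mu_g)$. Then $u=\theta+O(T)$, so (\ref{iso}) applies. Up to a bounded error, $\ln D$ is a piecewise linear function of $1/T$. The lengths of the pieces diverge as $\varepsilon\to0$, so their junctions become sharp.

For $\gamma=0$ and $\zeta<1/13$, the apparent activation energy drops on cooling from $7-8\zeta$ to $3-\zeta$, at $\theta=(4-7\zeta)/3$. For $\gamma>0$ it drops from $5(1-\zeta)$ to $3-\zeta$ at $\theta=1-2\zeta$ if $\zeta<1/5$, and from $3-\zeta$ to $2$ at $\theta=(1-\zeta)/2$ if $\zeta<1/4$. At $\zeta=1/10$ these three slopes are $4.5$, $2.9$ and $2$.

These strong-to-strong transitions occur where the pressure is analytic and the fraction of wrong sites is $O(\varepsilon)$. They need neither criticality nor an appreciable change of structure. What changes is the kind of rare defect that carries the molecules.

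\section{Derivation of the Arrhenius law}

The configuration seen from the tagged molecule, together with that molecule's sublattice, is a reversible Markov process. Diffusion is isotropic by threefold symmetry. The variational formula \cite{Spohn,KV} then states that, for a unit vector $\mathbf e$,
\begin{equation}
2D=\inf_f{\cal E}(f),\qquad
{\cal E}(f)=\Big\langle\sum_{\rm moves}({\rm rate})\,\big[\delta(\mathbf e\cdot X+f)\big]^2\Big\rangle .
\label{var}
\end{equation}
Here $\delta$ is the change caused by a move, and the average is over $\nu$ as seen from a typical molecule. The function $f(\eta,X)$ depends on the configuration $\eta$ in a bounded neighborhood of $X$ and is invariant under joint translations preserving $g$.

We name the sites around a hop between $y$ and $x=y+1$ as follows:
\begin{equation}
\begin{array}{ccccccc}
 &c& &p& &a& \\
s& &y& &x& &r\\
 &c'& &p'& &a'&
\end{array}
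\label{pic}
\end{equation}
An $A$ at $y$ points at $x,c,c'$. An $A$ at $x$ points at $r,p,p'$.

\subsection{Transport mechanisms and the lower bound}

A \emph{cycle} is a sequence of moves taking an excitation with a tagged molecule to a translate of itself. For each mechanism we give cycles in two independent directions, from the same start, on which $H$ never exceeds the stated energy.

\emph{Interstitial.} Let $x\in\Lambda_0$, so that its cages are $y,a,a'$, and put a tagged $A$ at $y$. The hops $x\to a$, $y\to x$, $x\to a'$, $a\to x$ leave it as an interstitial at $a'$. The highest states have $(b,n,m)=(3,1,1)$ and energy $E_i$. Any neighboring cage can be reached in this way.

\emph{Divacancy.} Let $z_1,z_2,z_3$ be a path in the network, with $z_1,z_2$ empty. The molecule at $z_3$ reaches $z_1$ through the cage adjacent to all three. The intermediate state has $(b,n,m)=(7,-2,8)$ and energy $E_d$. The empty edge can thus pivot about either end. The honeycomb stays connected when one site is removed, so the edge can be placed on any side of a tagged molecule without moving it. This gives the cycles.

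\emph{Vacancy} ($\gamma>0$). A neighbor of the vacancy hops to a cage adjacent to both, rotates, and enters the vacancy. The intermediate states have $(b,n,m)=(5,-1,5)$ and energy $E_v$. Cycles follow as for the divacancy.

\emph{Trimer} ($\gamma>0$). Let $r\in\Lambda_1$ and fill its three cages with $B$; interstitials rotate at no cost. Rotate $r$, hop $x\to y$, hop $a\to x$, rotate $x$, and rotate $r$. The successive values of $b$ are $0,2,2,1,0$, with $n=3$ and $m=0$, so the highest energy is $E_t$. Now perform, in reverse order, the mirror image of these moves under the symmetry that exchanges $x$ and $r$ and fixes $a$. The three filled cages then surround $x$. The molecule from the old center $r$ is at $a$, and the one from $a$ is at the new center. We could equally have used $a'$. Two such steps therefore carry the trimer, with a tagged molecule at its center, to any second neighbor in the network.

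Take the mechanism of energy $E$, and let $v_1,v_2$ be the displacements of its two cycles. Sample $\xi$ from $\nu$. Call a point of $\mathbb Zv_1+\mathbb Zv_2$ good if $\xi=g$ in a fixed ball around it, large enough to contain both cycles and their neighboring sites. Call an edge of this lattice good if both ends are. Given $f$, let $F(\xi)$ be its value after the tagged excitation is inserted at the origin, or zero if the origin is not good.

On a good edge, $G_i=\mathbf e\cdot v_i+F(\xi\text{ seen from }v_i)-F(\xi)$ is the sum of $\delta(\mathbf e\cdot X+f)$ along cycle $i$. For each move of the cycle, Gibbs weight times rate is at least $\kappa e^{-\beta E}$ times the weight of $\xi$. The Cauchy-Schwarz inequality gives
\begin{equation}
\sum_{i=1,2}\langle G_i^2\,;\ \text{edge }(0,v_i)\text{ good}\rangle_\nu\le Ce^{\beta E}{\cal E}(f).
\label{path}
\end{equation}

For a face $Q$ of this lattice, let $\psi(Q)$ be the least $v_2$-coordinate of a face reachable from $Q$ by crossing only edges that are not good. By (\ref{chain}), $\psi$ differs from the coordinate itself by a stationary field with bounded second moment. Define the current along an edge as the difference of $\psi$ across it. This current $(j_1,j_2)$ is stationary, divergence free and supported on good edges. Its mean is $(1,0)$ and its second moment is bounded. Summation by parts gives $\sum_i\langle j_iG_i\rangle_\nu=\mathbf e\cdot v_1$. With $\mathbf e$ along $v_1$, the left side of (\ref{path}) is therefore at least $\kappa$. This proves the lower bound in (\ref{main}).

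\subsection{Hops of low energy}\label{hops}

The two excitations joined by a hop are its \emph{ends}. They have the same $n$. A hop is \emph{low} if both ends have $H<E$, and \emph{cheap} if both have $J\le7$. We first describe the excitations with $J\le7$.

An arm is \emph{loose} if it points at an empty site. The two triangles beside a loose arm have no bond. A \emph{void} is a connected component of empty sites with at least two sites. An \emph{apex} of a void is a molecule with exactly two neighbors in it, these being adjacent.

\begin{lemma}\label{void}
Let $J\le7$. Either $m=0$ and $b\le2$, or there is exactly one void, of one of the following kinds.
\begin{enumerate}
\item An edge, with $(b,m)=(2,1)$. The loose arms are those of its two apexes.
\item A straight path of three sites, with $(b,m)=(3,2)$. The loose arms are those of its four apexes, and all point at the center.
\item A path of three sites bent at $120^\circ$, with $(b,m)=(3,2)$. Its two apexes have loose arms, and the inner molecule, adjacent to all three sites, points at the center. The only other possible loose arm points at the center from the outer molecule, opposite the inner one. It requires both apexes to point at the center.
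\item A star of three edges, with $(b,m)=(3,3)$. The loose arms point at the center from its three occupied neighbors.
\end{enumerate}
When there is a void, every unbonded triangle meets it, and a molecule with a loose arm lies in only two unbonded triangles.
\end{lemma}
\begin{proof}
The case $m=0$ is immediate. Otherwise $t_1\ge2$, and (\ref{count}) gives $w\in\{0,2\}$. Each step around the outer boundary of a void borders its own one-molecule triangle, so these boundaries have total length at most $t_1$.

Let $w=0$. The molecule of a boundary triangle has a loose arm in that triangle, and both sites flanking this arm must be empty. The boundary steps thus come in $j$ consecutive pairs, with a turn of $-60^\circ$ inside each pair. The other $j$ turns are at most $180^\circ$ and the total is $360^\circ$, so $j\ge3$. Since $t_1\le7$, equality holds and the only void is a star.

Let $w=2$, so that $t_1\le4$. A void is then an edge, a triangle, a rhombus, or a straight or bent path. Each apex has a loose arm with a broken triangle beside it. A triangle or rhombus has at least three pairwise nonadjacent apexes, and is excluded. Each remaining void uses both broken triangles, so it is the only one. For a straight path, the two apexes on each side must share their broken triangle, and so point at the center. All unbonded triangles are now identified. Since a loose arm lies between two of them, the lists follow.
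\end{proof}

By symmetry, let the moving molecule be an $A$, with the notation (\ref{pic}). Let $\eta_y$ and $\eta_x$ be the ends at which it sits at $y$ and at $x$. Let $\phi$ be the configuration with an $A$ at both sites, and $k_z$ the number of bonds of site $z$ in $\phi$. Thus $k_x$ counts the $B$'s among $p,p',r$, and $k_y$ those among $c,c'$. We have
\begin{equation}
b(\eta_y)=b(\phi)+k_x,\qquad b(\eta_x)=b(\phi)+k_y .
\end{equation}
Call an edge void \emph{skew} if its apexes point at different sites. Call a bent void \emph{lopsided} if exactly one apex points at the center.

\begin{lemma}\label{cheap}
A cheap hop is of one of two types, and no excitation is an end of hops of both types.
\begin{enumerate}
\item[(W)] $\eta_y$ has a straight void centered at $x$. In $\eta_x$ the mover is an apex of a skew edge, or of a lopsided void centered at $y$.
\item[(N)] $\phi$ has no void and no loose arm, $p$ and $p'$ are occupied, and $b(\eta_x)\le2$. Either $\eta_y$ has $(b,m)=(2,0)$, or $b(\phi)=0$ and the mover is the outer molecule of a bent void in $\eta_y$.
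\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\eta_y$ has a void. It contains $x$, which receives a loose arm. If $p,p'$ are occupied, Lemma \ref{void} makes $y$ the outer molecule of a bent void. Then $k_x=3$ and $b(\phi)=0$, which is type (N).

Otherwise let $p$ be empty. The four triangles at $y$ that do not contain $x$ are bonded. Hence $c=B$, and either $c'=B$, or $c'=A$ and $p'=s=B$. If $p'\ne B$, then $k_y=2$ and $k_x\le1$, with $k_x=0$ for an edge void. This gives $b(\eta_x)\ge4$, contrary to Lemma \ref{void}. So $p'$ also points at $x$, and $x$ is the center of a path.

If the path is bent, $r$ is empty and $k_x=1$. Then $\eta_x$ has $b=4$ or $(b,m)=(3,1)$, and the hop is not cheap. So the path is the straight one $p,x,a'$, and $k_x=2$. For $c'=A$ we obtain the skew edge $p,y$. For $c'=B$ we have $b(\eta_x)=3$, so $s$ must be empty and $p,y,s$ is lopsided. This is type (W).

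Now suppose that $\eta_y$ has no void. Then $b(\eta_y)\le2$ and all neighbors of $x$ are occupied. An empty site that receives loose arms lies in at least two broken triangles, and in exactly two only if it receives one arm. Suppose $b(\eta_y)=1$ or $c$ is empty. In either case $x$ receives one arm and the triangle $yp'c'$ is bonded, so $p=p'=r=A$ and $c'=B$. In the first case also $c=B$. Both cases give $b(\eta_x)=3$ and $m(\eta_x)\le1$, which is not cheap. The same holds if $c'$ is empty.

Hence $b(\eta_y)=2$ and $c,c'$ are occupied. Then $m(\eta_x)\le1$, so $b(\eta_x)\le2$. If $\eta_x$ has a void, it is the edge $y,s$, with apexes $c,c'$. In that case $p=p'=B$ and $k_y=k_x\ge2$, so the edge is not skew. The ends of types (W) and (N) are therefore different.

It remains to exclude loose arms in $\phi$, which has $2b(\phi)$ unbonded triangles. This is clear if $b(\phi)=0$. If $b(\phi)=1$, then $k_x=1$ and one of $yxp$, $yxp'$ is a broken triangle $AAA$. If $b(\phi)=2$, then $k_x=k_y=0$ and four such triangles meet at $y$. In neither case are two triangles left for a loose arm.
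\end{proof}

A second description is useful when $n$ is small. A molecule is \emph{native} if its site is not wrong, and \emph{foreign} otherwise. Let $V$ be the set of wrong network sites. There are $|V|+n$ foreign molecules. They bond only to each other, along the other two honeycomb lattices, and each such bond joins a cage to a site of $V$. Thus $P=P_V+P_F$, where $P_V$ and $P_F$ count the boundary edges of $V$ and of the foreign set in their honeycomb lattices.

In a honeycomb lattice, a forest with $j$ sites and $l$ components has $j+2l$ boundary edges. Any finite set has at least as many boundary edges as there are zigzag chains meeting it, since each chain leaves it twice and each edge lies in two chains. A set with a circuit therefore has at least six, and bounded $P$ implies a bounded number of wrong sites. Boundaries of size $3,4,5$ belong only to paths of $1,2,3$ sites.

Every hop has an end at which the mover is foreign and is about to enter an empty site of $V$. Call it the \emph{foreign end}.

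\begin{lemma}\label{low}
A low hop with $n\ge1$ is cheap. A low hop with $n\le0$ has $P\le8$ at both ends, and its foreign end is one of the following.
\begin{enumerate}
\item[(a)] $V$ is a path of $j\le3$ sites and the mover is the only foreign molecule. Here $b=2j+1$ and $n=1-j$. If the mover is on a cage with $l$ neighbors in $V$, then $m=4j-1-l$. If it is on $V$, then $m\le4j-5$.
\item[(b)] $V$ is an edge and there are two foreign molecules, bonded to each other. Here $b=4$, $n=0$ and $m\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $E\le E_i=3\alpha+3u+8\zeta$. Since $J\ge8$ implies $b\ge3$, Eq.~(\ref{H}) shows that $H\ge E$ whenever $J\ge8$ and $P\ge9$. For $n\ge1$, $J\ge8$ implies $P\ge9$. For $n\le0$, $P\ge9$ implies $b\ge5$, and then $J\ge8$ by Lemma \ref{void}. Finally, if $|V|=1$ at the foreign end, that site is empty and there are no foreign bonds. So $P\le8$ leaves $(P_V,P_F)=(3,3),(4,3),(5,3),(4,4)$.
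\end{proof}

\subsection{Confinement of cheap hops}

Near $\mu_c$, large dense droplets cost little energy, and many cheap hops are possible inside them. We show that without rotations these hops lead nowhere.

An \emph{excursion} is a maximal set of excitations with $b>0$ connected by cheap hops, together with all cheap hops from them. It is \emph{attached} to an excitation with $b=0$ if one of these hops ends there. Every cheap hop belongs to exactly one excursion.

\begin{lemma}\label{trap}
All hops and loose arms of an excursion lie in a region whose diameter is bounded in terms of $n$, provided it contains a hop. An excursion is attached to at most one excitation with $b=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{cheap}, an excursion contains hops of one type only.

\emph{Type (W).} No end has $b=0$, and a lopsided void has only one cheap hop. Consider the straight void $p,x,a'$. On the side of the apexes $y,p'$, exactly one hop gives a skew edge: that of $y$ if $c'=A$, and that of $p'$ if $c'=B$. The same holds on the other side.

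From the skew edge $p,y$, the only possible cheap hop other than the return is $c\to p$. It produces a parallel straight void on the next lattice line, the one through $y$ and $c$. A sequence that does not retrace its steps therefore advances line by line in a fixed direction. Each advance needs a full triangle $yp'c'$ that has not yet been touched. By (\ref{count}) there are initially only $6n+4$ full triangles, so the excursion is bounded.

\emph{Type (N).} At an end with $b>0$, the vacated site receives a loose arm. This is clear for $\eta_y$. If it failed for $\eta_x$, then $p=p'=B$ and $c=c'=A$, giving $b(\phi)=k_y=0$. No other site receives a loose arm, because $\phi$ has none. The excursion is thus the motion of a single vacancy, and the occupied set of $\phi$ never changes. The vacancy moves along edges of the $6(n+1)$ full triangles of this set, so the excursion is bounded.

Suppose that two different excitations with $b=0$ are attached, and take a shortest sequence of hops between them. Divide it into \emph{stages}, the maximal runs in which the movers have the same orientation. During a stage $\phi$ is fixed, and the vacancy visits distinct sites of that orientation. Between stages, $\phi$ changes by reversing the orientation at the vacancy.

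In the first stage $b(\phi)=0$. In such a configuration, a site pointed at by a like neighbor is bonded to both of their common neighbors. The starting site has $k=0$, so the vacancy leaves along one of that site's arms. It cannot enter a site with $k=3$, since this gives a bent void whose only cheap hop is the return. If the site entered has $k=2$, its third arm points straight on to a like molecule, and the other four neighbors are unlike. The stage therefore ends at a site of this kind. Reversing it creates two broken triangles that share only this site, and $b(\phi)$ becomes $1$.

While $b(\phi)=1$, the vacancy visits only sites with $k\le1$ and moves along edges of broken triangles. So the second stage ends at another vertex of one of the two triangles. Call that triangle mobile and the other static. We claim that from then on $b(\phi)=1$ and the two triangles are disjoint. The sequence can then never reach $b=0$, which is the desired contradiction.

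Let a stage end at a vertex of the mobile triangle that is not in the static one. By symmetry take the vertex to be $x$ and the triangle to be $yxp'$, all $A$. The other triangles at $x$ are bonded and $k_x\le1$, so $p=a=a'=B$ and $r=A$. Reversing $x$ replaces the broken triangle by $pax$, all $B$, which is its translate by $\omega$. Thus $b(\phi)$ remains $1$.

The arms order these two triangles cyclically, as $y\to x\to p'$ and $x\to a\to p$. As long as the mobile and static triangles are disjoint, call a stage forward if it ends at the successor of its first site, and backward otherwise. If the stage above is forward, it began at $y$. Since $c'=B$ and $k_y\le1$, we have $c=A$. In the next stage, $p$ is bonded to $c$ and to the other common neighbor of $p$ and $a$, so it cannot be visited. Hence \emph{a forward stage is followed by a forward stage}.

The translation preceding $\omega$ is $1$ if the stage ending at $x$ is forward, and $\omega^2$ if it is backward. The translation following $\omega$ is $1$ if the next stage is forward, and $\omega^2$ if it is backward. Successive translations $d_1,d_2,\dots$ thus make angles of $60^\circ$, and $d_{i+2}=d_i$ with at most one exception. Either all odd or all even translations coincide, so $|d_1+\dots+d_{2j}|\ge3j/2$.

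Consider the first time the triangles touch again. Their molecules must have the same orientation, so an even number $2j$ of translations has occurred. The positions at which the mobile triangle touches the static one form a lattice triangle of side $2$. Hence $j=1$ and the displacement has length $\sqrt3$. Two points of that triangle at distance $\sqrt3$ have both common neighbors in it. The triangles would then already have touched after one translation, when their orientations were opposite. This proves the claim.
\end{proof}

\subsection{The upper bound}

We assign to each molecule a point, its \emph{anchor}, at bounded distance from it. The rule will be local, will commute with the translations preserving $g$, and will be such that no rotation and no low hop changes any anchor.

This suffices. Put $f=\mathbf e\cdot(\text{anchor}-X)$ in (\ref{var}). Only finitely many hops contribute, each by a bounded amount. By detailed balance, weight times rate for a hop equals the weight of its higher end. Being the higher end of a given anchor-changing hop is a local event, and every excitation in it has $H\ge E$. Lemma \ref{prob} then gives $D\le Ce^{-\beta E}$.

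\emph{With rotations.} The anchor of a molecule on a cage with exactly one empty neighbor is that neighbor. The anchor of any other molecule is its own site. Rotations change no anchor. Neither does a \emph{rattle}, by which we mean a hop between a network site and a cage such that the other neighbors of the cage are occupied and the other two cages of the network site are empty. We check that every low hop is a rattle.

For $n\le0$ use Lemma \ref{low}. Case (b), and case (a) with $j=3$, have $H\ge4-3\zeta=(E_i+E_v)/2\ge E$; for the latter use $m\le10$ and $2u<3-9\zeta$. In case (a) with $j=2$, $H<E_v$ requires $m=6$, which gives a rattle. Case (a) with $j=1$ is a rattle.

For $n\ge1$ the hop is cheap, so one end has $(b,m)=(2,0)$ or $(3,2)$. If $n\ge3$, that end has $H\ge E_t$. If $n=2$, an end with $(b,m)=(3,2)$ has $H\ge(E_t+E_i)/2$. There remain $n=2$ with $b\le2$, and $n=1$ with $b\le3$. In both, $P\le n+8$.

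If $|V|=1$ at the foreign end, then $b=3$, and $J\le7$ forces the other two cages of that site to be empty. The hop is a rattle. If $|V|\ge2$, then $P_V\ge4$ and $P_F\ge n+4$, so both are equalities. Thus $V$ is an edge with one empty site, and the foreign molecule on its other site is bonded to $n+1$ cage molecules. If that molecule enters the empty site, the result has $b=3$ and $m\le1$. If a cage molecule does, it loses its bond and gains none, giving $b\ge3$ and $m=0$. Neither hop is cheap. This completes the proof for $\gamma>0$.

\emph{Without rotations.} We first define the \emph{home} of a molecule. For a foreign molecule, consider the sites of $V$ within distance $3$. If there is just one, it is the home. Otherwise the home is the nearest of them on the molecule's own sublattice ($\Lambda_0$ for $A$, $\Lambda_1$ for $B$), provided this exists and is unique. In all other cases, and for native molecules, the home is the molecule's site.

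Low hops with $n\le0$ preserve all homes. In case (a) of Lemma \ref{low} this is immediate for $j=1,2$. For $j=3$, $H<E_d$ requires $m\ge9$. So the mover is on a cage that is not adjacent to both ends of the path, and it must be native after the hop. The site it enters was therefore its home. In case (b), the cage molecule cannot enter the empty site, since that gives $P=10$. The other foreign molecule enters its home, and the home of the cage molecule is unchanged.

Low hops with $n\ge1$ are cheap. Since $H\ge un$, they have $n\le N$ for a constant $N$. Let $R$ bound the diameters in Lemma \ref{trap} for $n\le N$. For an end $\eta$ of a cheap hop with $n\le N$, define a set $Z(\eta)$ as follows. If $b=0$, it is the set of wrong sites. If the excursion of $\eta$ is attached to $\eta^*$, it is $Z(\eta^*)$. Otherwise it is the set of sites that are wrong somewhere in the excursion. By Lemma \ref{trap}, $Z$ is well defined and unchanged by cheap hops. Its size is bounded, because $P\le6+3N$.

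Whether a site $z$ belongs to $Z(\eta)$ is decided in a ball of fixed radius around $z$. Indeed, if there is no loose arm within distance $R$, then $z\in Z$ exactly when $z$ is wrong. Otherwise all hops of the excursion take place near $z$, and the excursion is determined by the configuration there and by the values of $b$ and $m$. These values are also seen locally. By Lemma \ref{void} and the proof of Lemma \ref{cheap}, any void and all unbonded triangles but at most one lie near the loose arms, and the number of unbonded triangles is even.

Fix a large enough radius. For an arbitrary configuration, put $z\in Z$ if it agrees in this ball with an end $\tilde\eta$ as above for which $z\in Z(\tilde\eta)$. Let $O$ be the set of sites within distance $R+20$ of $Z$. On the ends of cheap hops with $n\le N$, the components of $O$ have diameter at most some $R'$. The anchor of a molecule is the center of mass of the component of $O$ containing its home, if there is one of diameter at most $R'$. Otherwise the anchor is the home. This rule is local.

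Consider a low hop with $n\ge1$. It does not change $O$, and any home that it changes stays within distance $8$ of the hop. If the hop is within $R+10$ of $Z$, the old and new homes lie in one component of $O$, and no anchor changes. If it is farther away, its excursion is attached to some $\eta^*$, since otherwise its own sites would be in $Z$. Moreover $\eta^*$ equals $g$ around the whole excursion. The hop leaving $\eta^*$ then moves a molecule of a perfect network into a cage. The resulting bent void has no cheap hop but the return. So this is the given hop, and it changes no home, as in case (a) with $j=1$.

Finally, consider a low hop with $n\le0$. Homes are preserved, so it is enough to show that $Z$ is empty at both ends. This is clear for $g$. Any other end $\eta$ has $b\ge3$, and its wrong sites lie within distance $4$ of each other. If $z\in Z(\eta)$, then $z$ is within $R+1$ of these sites, so $\tilde\eta$ consists of $\eta$ and distant defects. Since $b(\tilde\eta)\le3$, the distant defects have $b=0$. Hence $\eta$ has a cheap hop, with the same excursion as $\tilde\eta$. The foreign end of a cheap hop with $n\le0$ has $P\le6$, so it is case (a) with $j=1$. The other end then has $m=0$ and $b\le2$, and so equals $g$. The excursion thus restores $g$ around $z$, and $z\notin Z(\tilde\eta)$, a contradiction. This completes the proof of the theorem.

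\section{Conclusions}

At low temperature the LDL phase of the Bell-Lavis model obeys an Arrhenius law, with the exact activation energy (\ref{main}). For the dynamics and parameters simulated by Szortyka \emph{et al.}, it reads $D\asymp(\rho-\frac23)\,e^{-(3-\zeta)/T}$. Both anomalies then have one cause. Heating fills cages and so raises the density, while compression supplies the interstitials that carry molecules through the network. With rotations, a collective motion of three interstitials takes over near $\mu_c$. Without them no such shortcut exists, whatever the size of the dense droplet.

The changes of mechanism give dynamic transitions inside a single phase. They confirm that such transitions need no criticality, and show that they need no marked change of structure either.

We have not evaluated $T_0$ or the prefactor. The theorem also does not reach the critical line or the high density phase, where the simulations place the fragile-to-strong crossover and the diffusivity maximum.

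\begin{thebibliography}{99}
\bibitem{ED} J. R. Errington and P. G. Debenedetti, Nature \textbf{409}, 318 (2001).
\bibitem{Xu} L. Xu \emph{et al.}, Proc. Natl. Acad. Sci. USA \textbf{102}, 16558 (2005).
\bibitem{BL} G. M. Bell and D. A. Lavis, J. Phys. A \textbf{3}, 568 (1970).
\bibitem{Fiore} C. E. Fiore, M. M. Szortyka, M. C. Barbosa and V. B. Henriques, arXiv:0907.1868 (2009).
\bibitem{Simenas} M. \v{S}im\.{e}nas, A. Ibenskas and E. E. Tornau, arXiv:1410.0539 (2014).
\bibitem{SFHB} M. M. Szortyka, C. E. Fiore, V. B. Henriques and M. C. Barbosa, \emph{Diffusion anomaly and dynamic transitions in the Bell-Lavis water model}, arXiv:1006.1291 (2010).
\bibitem{SB} M. M. Szortyka and M. C. Barbosa, Physica A \textbf{380}, 27 (2007).
\bibitem{BBO} M. A. A. Barbosa, F. V. Barbosa and F. A. de Oliveira, arXiv:1009.4725 (2010).
\bibitem{CU} A. A. Chumak and C. Uebing, Eur. Phys. J. B \textbf{9}, 323 (1999); \textbf{17}, 713 (2000).
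\bibitem{Spohn} H. Spohn, J. Stat. Phys. \textbf{59}, 1227 (1990).
\bibitem{BT} O. Blondel and C. Toninelli, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{54}, 2335 (2018).
\bibitem{ES} A. Ertul and A. Shapira, arXiv:2003.02531 (2020).
\bibitem{Zah} M. Zahradn\'{\i}k, Commun. Math. Phys. \textbf{93}, 559 (1984).
\bibitem{BI} C. Borgs and J. Z. Imbrie, Commun. Math. Phys. \textbf{123}, 305 (1989).
\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. \textbf{104}, 1 (1986); A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. \textbf{55}, 787 (1989).
\end{thebibliography}

\end{document}
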